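\documentclass[twocolumn,aps,prx]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Overshoot and Stretched Decay:\\ Exact Results for Quench Dynamics in Large-$M$ Random Spin Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a polarizing field is switched off, the magnetization of randomly interacting spins may oscillate or may follow a stretched exponential. The existing conditions for these behaviors come from numerical fits and from an approximate linearized analysis of the large-$M$ Kadanoff-Baym equations. Here we treat the full nonlinear equations rigorously, for a quench from a product state of polarization $p$. The anisotropy enters through one number $\lambda$. We prove that the magnetization changes sign if $\lambda<cp^2$, with an absolute constant $c>0$, and stays positive forever if $\lambda>p^2$. The limit $p\to0$ proves a sharp form of the oscillation criterion proposed by Zhou, Zheng and Zhang, while at every finite polarization that criterion is shifted. Close to the isotropic point we obtain the entire relaxation curve in closed form. For a strongly polarized state it starts as a stretched exponential with exponent $2/3$ and ends as a simple exponential.
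\end{abstract}

\maketitle

Quench experiments with cold molecules, NV centers, Rydberg atoms and nuclear spins follow the magnetization of a disordered spin ensemble after its polarizing field is removed. In some of them the signal oscillates. In others it is well fitted by $\exp[-(t/t_*)^\eta]$ with $\eta<1$ (see Refs.~\cite{ZPCZZ,Li} and references therein). The interaction is the only energy scale, so it is hard to say with certainty when either behavior occurs.

We study the model
\begin{equation}
\hat H=\sum_{i<j}J_{ij}\sum_{a=x,y,z}\xi_a\hat S^a_i\hat S^a_j-h\sum_i\hat S^x_i ,
\end{equation}
with Gaussian couplings of mean zero and variance $4J^2/N$. The field $h$ is switched off at $t=0$.

Zhou, Pan, Chen, Zhang and Zhai \cite{ZPCZZ} derived Kadanoff-Baym equations for this quench from a large-$M$ extension of the Sachdev-Ye type \cite{SY}. They related them to the Maldacena-Qi model \cite{MQ} of two coupled Sachdev-Ye-Kitaev (SYK) systems (see also Ref.~\cite{KKTZ}). On the basis of low-temperature numerics, they associated stretched decay with a wormhole that turns into two black holes, and oscillation with a wormhole that survives. Zhou, Zheng and Zhang \cite{ZZZ} later found oscillation at high temperature too. They linearized the equations, approximated the propagator by an exponential, and proposed that the decay oscillates for $A>0$ and is monotonic for $A<0$, where
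\begin{equation}
A=-\xi_x^2+\xi_y^2-4\xi_y\xi_z+\xi_z^2 .
\end{equation}
An NMR experiment at very small polarization supports this rule \cite{Li}, and a related empirical rule uses Lanczos coefficients \cite{ZZ}. To our knowledge the rule has not been proved or extended to finite polarization, and no stretching exponent has been derived from these equations.

We take the same equations and make no further approximation. The initial state is a product state with $2\langle\hat S_i^x\rangle=p$, which is the thermal state for $h\gg J$. We obtain three results.
\begin{itemize}
\item In linear response the magnetization changes sign if and only if $A>0$. At finite $p$ the boundary moves into the region $A<0$ by an amount of order $p^2$.
\item In linear response with $A<0$ the tail is a single real exponential, although the decay need not be monotonic.
\item Near the isotropic point the nonlinear relaxation obeys an explicit rate equation, which yields $\eta=2/3$ for strong polarization.
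\end{itemize}

\vspace{0.05in}
\textbf{Equations of Motion.} Let $\Gamma=\sum_a\xi_a^2$ and measure time in units of $\sqrt{8/\Gamma}/J$. The anisotropy then appears only through
\begin{equation}
\lambda=-\frac{A}{\Gamma}=1-\frac{2(\xi_y-\xi_z)^2}{\Gamma}\in[-3,1].
\end{equation}
For the XXZ model $\xi=(1,1,\Delta)$ of Ref.~\cite{ZPCZZ}, $\lambda=\Delta(4-\Delta)/(2+\Delta^2)$. The Maldacena-Qi point has $\lambda=0$, and the isotropic point has $\lambda=1$.

The Green's functions reduce to two real symmetric kernels on $t,t'\ge0$ (see Methods). They are the retarded function $R$ and the Keldysh function $F$, and the magnetization is $m(t)=2\langle\hat S^x\rangle=F(t,t)$. All products of kernels below are pointwise. Define
\begin{gather}
V=R^2-\lambda F^2,\qquad U=\lambda R^2-F^2,\nonumber\\
R_0(t,t')=R(t,0)R(t',0),\\
\Rc[X](t,t')=\int_0^t\!ds\!\int_0^{t'}\!\!ds'\,R(t,s)R(t',s')X(s,s').\nonumber
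\end{gather}
The Kadanoff-Baym equations read $R(t,t)=1$ and
\begin{align}
\partial_tR(t,t')&=-\int_{t'}^tds\,(VR)(t,s)R(s,t'),\quad t\ge t',\label{R}\\
F&=pR_0+\Rc[UF].\label{F}
\end{align}
They imply the sum rule and the rate equation
\begin{align}
R&=R_0+\Rc[VR],\label{sum}\\
\dot m(t)&=-2(1-\lambda)\int_0^tds\,\big[RF(R^2+F^2)\big](t,s).\label{rate}
\end{align}
We write $F=pf$, so that $f=R_0+\Rc[Uf]$, and set $\Cc(t)=f(t,t)=m(t)/p$. In this form $p=0$ is allowed and describes linear response.

Write $X\succeq0$ if $X$ is a positive semidefinite kernel. The map $\Rc$ preserves this property, and so do pointwise products, by the Schur product theorem.

\textit{Lemma 1. For $\lambda\in[-3,1]$ and $p\in[0,1]$ there is a unique global solution. On bounded time intervals, $R$ and $f$ are Lipschitz in $(\lambda,p^2)$. One has $R\pm F\succeq0$, so $|R|,|F|\le1$. If $|\lambda|\le1$, then also $pR\pm F\succeq0$.}

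When $p=0$ or $\lambda=0$ we have $R(t,t')=g(t-t')$, where $g$ is the infinite-temperature SYK$_4$ propagator. It is even and solves
\begin{equation}
\dot g(t)=-\int_0^tds\,g(s)^3g(t-s),\qquad g(0)=1.\label{g}
\end{equation}

\textit{Lemma 2. The function $g$ decays exponentially and takes negative values.}

Both facts are known numerically \cite{RSS,Dodelson}. We prove them in the Supplementary Materials. Let $\gamma$ be the decay rate of $g$ and $t_0$ its first zero. Equation \eqref{g} gives $\dot g(t_0)<0$.

\vspace{0.05in}
\textbf{Condition for Oscillation.} We use a change of sign as the test for oscillation, since it involves no fitting.

\textit{Theorem 1. There is a constant $c>0$ such that, for all $p\in[0,1]$ and $\lambda\in[-3,1]$:}

\textit{(a) if $\lambda<cp^2$, then $\Cc$ takes negative values;}

\textit{(b) if $\lambda>p^2$, then $\Cc(t)>0$ for all $t$.}

\textit{At $\lambda=p=0$ one has $\Cc=g^2$. Thus, in linear response, $\Cc$ changes sign if and only if $A>0$.}

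Part (a) follows from a comparison argument of Sturm type, given in Methods. Part (b) can be shown at once.

Lemma 1 gives $p^2R^2-F^2\succeq0$. Hence $V\succeq0$ and $U\succeq(\lambda-p^2)R^2\succeq0$. Iterating Eq.~\eqref{F} gives $F\succeq0$, and therefore $F^2\succeq0$. It follows that $V\preceq R^2$ and $\lambda V-U=(1-\lambda^2)F^2\succeq0$, so
\begin{equation}
(\lambda-p^2)V\preceq U\preceq\lambda V.\label{UV}
\end{equation}
Now set $R_{n+1}=\Rc[VR_n]$ and $\pi_n(t)=R_n(t,t)\ge0$. This is a ladder expansion of the kind used for operator growth \cite{RSS}. It converges on bounded intervals, because the equations are of Volterra type. The sum rule \eqref{sum} says that $\sum_n\pi_n(t)=1$. Inserting Eq.~\eqref{UV} in each term of the iteration for $f$, we find
\begin{equation}
\sum_{n\ge0}(\lambda-p^2)^n\pi_n(t)\le\Cc(t)\le\sum_{n\ge0}\lambda^n\pi_n(t).\label{sandwich}
\end{equation}
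The left side is positive, which proves (b).

Theorem 1 changes the earlier picture in three ways. First, $A=0$ is the exact boundary only as $p\to0$. For every $p>0$ the magnetization overshoots zero in a strip with $A<0$. Second, the boundary concerns the sign and not monotonicity. At $p=0$ and small $\lambda>0$, $\Cc$ is close to $g^2$, so it has a positive minimum near $t_0$ and then revives. Third, no wormhole is needed, even at the Maldacena-Qi point. There $R=g$ exactly, so the spectral function after the quench is that of two decoupled black holes. Nevertheless every $p>0$ produces an overshoot.

\vspace{0.05in}
\textbf{Long-Time Decay.} In linear response $U=\lambda V$, so $\Cc=\sum_n\lambda^n\pi_n$ for every $\lambda$, with weights independent of $\lambda$. For $\lambda>0$ a Perron-Frobenius argument determines the tail (see Supplementary Materials).

\textit{Theorem 2. Let $p=0$ and $0<\lambda<1$. There are positive constants $c_\lambda$, $z_\lambda$ and $\kappa$ such that}
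\begin{equation}
\Cc(t)=c_\lambda e^{-z_\lambda t}\big[1+O(e^{-\kappa t})\big].
\end{equation}
\textit{The rate $z_\lambda$ decreases strictly from $2\gamma$ to $0$ as $\lambda$ goes from $0$ to $1$. For $-1<\lambda<0$, $\Cc(t)=O(e^{-z_{|\lambda|}t})$.}

A real exponential tail was expected from quasinormal-mode and chaos arguments \cite{Li,Fine}. Theorem 2 establishes it, and excludes a stretched tail in linear response for $|\lambda|<1$.

\vspace{0.05in}
\textbf{Stretched Exponential.} Stretching does arise as a nonlinear effect. Put $\epsilon=1-\lambda$, which equals $2(1-\Delta)^2/(2+\Delta^2)$ in the XXZ model, and let $I=\int_0^\infty g^4dt$.

\textit{Theorem 3. Fix $0<p<1$, and let $\mu(s)$ solve}
\begin{equation}
\frac{d\mu}{ds}=-2I\psi(\mu),\qquad\psi(\mu)=\frac{\mu(1+\mu^2)}{\sqrt{1-\mu^2}},\label{ode}
\end{equation}
\textit{with $\mu(0)=p$. There are constants $C,\alpha,\alpha'>0$, depending only on $p$, such that for all sufficiently small $\epsilon>0$ and all $t\ge0$,}
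\begin{gather}
|\dot m+2I\epsilon\,\psi(m)|\le C\epsilon\,(\sqrt\epsilon+e^{-\alpha t}),\label{k1}\\
|m(t)-\mu(\epsilon t)|\le C\sqrt\epsilon,\label{k2}\\
0<m(t)\le Ce^{-\alpha'\epsilon t}.\label{k3}
\end{gather}

The proof is in the Supplementary Materials. The mechanism is simple. At $\epsilon=0$ the magnetization is conserved, and the solution is $F=mR$ with $R=g(\sqrt{1-m^2}\,(t-t'))$. Polarization blocks scattering and narrows the spectral line, much as filling does in the complex SYK model \cite{PHB}. Inserting this solution into Eq.~\eqref{rate} gives Eq.~\eqref{ode}. As $m$ falls the line broadens, and the relaxation slows down. The work in the proof is to show that the system stays near this family of solutions for all time.

Equation \eqref{ode} can be integrated. With $v=\sqrt{1-\mu^2}$,
\begin{gather}
\Psi(\mu(s))-\Psi(p)=2Is,\nonumber\\
\Psi(\mu)=\operatorname{artanh}v-\sqrt2\,\operatorname{artanh}(v/\sqrt2).
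\end{gather}
The local stretching exponent is the slope in the plot used in Ref.~\cite{ZPCZZ},
\begin{equation}
\eta=\frac{d\ln\ln(p/\mu)}{d\ln s}=\frac{(1+\mu^2)\,[\Psi(\mu)-\Psi(p)]}{\sqrt{1-\mu^2}\,\ln(p/\mu)}.\label{eta}
\end{equation}
By Eqs.~\eqref{k1} and \eqref{k2}, the local exponent of $m$ itself tends to $\eta$ at each $s=\epsilon t>0$. The instantaneous rate $2I\psi(\mu)/\mu$ decreases strictly with time, so $\eta<1$ for all $s>0$.

Now let $p\to1$, after $\epsilon\to0$. Since $\Psi=v^3/6+O(v^5)$,
\begin{equation}
\ln\frac1\mu=\frac12(12Is)^{2/3}\big[1+O(s^{2/3})\big],\qquad s\to0,
\end{equation}
whereas
\begin{equation}
\mu\sim2(1+\sqrt2)^{-\sqrt2}\,e^{-2Is},\qquad s\to\infty .
\end{equation}
The crossover is slow. Equation \eqref{eta} gives $\eta\approx0.64$, $0.66$ and $0.75$ at $\mu=e^{-1/2}$, $e^{-1}$ and $e^{-2}$. Most of the decay is therefore close to a stretched exponential with $\eta=2/3$. By Eq.~\eqref{k3}, however, the stretching does not persist to infinite time.

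\vspace{0.05in}
\textbf{Summary and Outlook.} For the strong-field quench we have turned the two empirical features into theorems about the large-$M$ equations. The overshoot is controlled by the sign of $\lambda$, up to a shift of order $p^2$. Near the isotropic point, the stretched exponential is an intermediate regime caused by a line width that depends on the polarization.

Several questions remain open. We prove one change of sign, not infinitely many, and we do not locate the boundary inside the window $cp^2\le\lambda\le p^2$. We do not treat a nonzero mean coupling, or the low-temperature states with $h\lesssim J$ studied in Ref.~\cite{ZPCZZ}. Finally, the theorems concern the large-$M$ theory and do not carry over unchanged to spin $1/2$. For example, $\xi=(0,0,1)$ has $A>0$, but its exact spin-$1/2$ signal is $p\prod_j\cos(J_{ij}t/2)$, which tends to a positive Gaussian as $N\to\infty$.

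\vspace{0.05in}
\textbf{Methods.}

\textit{Reduction of the Kadanoff-Baym Equations.} The self-energy of Ref.~\cite{ZPCZZ} is
\begin{equation*}
\Sigma^\gtrless=\frac{J^2}{4}\sum_{ab}\xi_a\xi_b\,\sigma^bG^\gtrless\sigma^a\operatorname{tr}\big[\sigma^bG^\gtrless\sigma^aG^\lessgtr(t',t)\big],
\end{equation*}
where omitted arguments are $(t,t')$. In the eigenbasis of $\sigma^x$ put $G^>=-i\operatorname{diag}(P,Q)$ and $G^<=i\operatorname{diag}(Q,P)$, with $P,Q$ real and symmetric. Then $\Sigma^\gtrless$ has the same form, with entries $\sigma_P,\sigma_Q$, so this ansatz is consistent. The $xx$ terms, the $yy$ and $zz$ terms, and the mixed $yz$ terms give, respectively,
\begin{align*}
4\sigma_P/J^2={}&2\xi_x^2P^2Q+(\xi_y^2+\xi_z^2)\,Q(P^2+Q^2)\\
&+2\xi_y\xi_z\,Q(P^2-Q^2).
\end{align*}
In our time units this is $\sigma_P=(3+\lambda)P^2Q+(1-\lambda)Q^3$, and $\sigma_Q$ follows by exchanging $P$ and $Q$. With $R=P+Q$ and $F=Q-P$ we obtain
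\begin{equation*}
\sigma_R\equiv\sigma_P+\sigma_Q=VR,\qquad\sigma_F\equiv\sigma_Q-\sigma_P=UF.
\end{equation*}
For a product state the memory integrals start at $t=0$. For $X=R,F$ the equations become
\begin{align}
\partial_tX(t,t')={}&-\int_0^tds\,\sigma_R(t,s)X(s,t')\nonumber\\
&+\int_0^{t'}ds\,\sigma_X(t,s)R(t',s),\label{KB}
\end{align}
with $R(0,0)=1$ and $F(0,0)=p$. The case $X=R$ is Eq.~\eqref{R}. Variation of constants gives $X=X(0,0)R_0+\Rc[\sigma_X]$, that is, Eqs.~\eqref{F} and \eqref{sum}. This step is valid for any continuous symmetric $\sigma_R,\sigma_F$. On the diagonal, Eq.~\eqref{KB} gives $\dot m=2\int_0^t(U-V)RF\,ds$, which is Eq.~\eqref{rate}.

\vspace{0.05in}
\textit{Proof of Lemma 1.} Start from $R=1$, $F=p$ and iterate as follows. Compute $\sigma_R$ and $\sigma_F$, solve the linear equation \eqref{R} with kernel $\sigma_R$ for the new $R$, and define the new $F$ by Eq.~\eqref{F}. The new kernels satisfy
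\begin{equation}
\theta R\pm F=(\theta\pm p)R_0+\Rc[\theta\sigma_R\pm\sigma_F].\label{cone}
\end{equation}
In terms of the old kernels, let $X=\theta R+F$, $Y=\theta R-F$ and $b=\theta^{-2}$. Expanding the cubes gives
\begin{align*}
&8(\theta\sigma_R+\sigma_F)\\
&\quad=(b-1)\big[(1+\lambda)X^3+(3-\lambda)XY^2\big]\\
&\qquad+(b+1)\big[(3+\lambda)X^2Y+(1-\lambda)Y^3\big].
\end{align*}
The other sign follows by exchanging $X$ and $Y$. All coefficients are nonnegative if $\theta=1$, or if $\theta=p>0$ and $|\lambda|\le1$. In these cases Eq.~\eqref{cone} shows that $\theta R\pm F\succeq0$ holds at every step. (For $p=0$, $F$ vanishes identically.)

Since $R(t,t)=1$, all iterates are bounded by one. The differences of successive iterates, in the supremum norm on $[0,T]^2$, then obey $d_{n+1}(T)\le C_T\int_0^Td_n$. The iteration therefore converges for every $T$. The same Volterra estimate, applied to $(R,f)$, gives uniqueness and Lipschitz dependence on the parameters. $\square$

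\vspace{0.05in}
\textit{Proof of Theorem 1(a).} First let $\lambda\le0$ and $(\lambda,p)\ne(0,0)$. Let $[0,T)^2$ be the largest square on which $R>0$ and $f>0$. On this square $\sigma_R\ge R^3>0$ and $Uf<0$.

\emph{Comparison.} For $s\le t<T$ put $u(t,s)=-\partial_t\ln R(t,s)$. Equation \eqref{R} becomes
\begin{equation}
u(t,s)=\int_s^tdx\,\sigma_R(t,x)\exp\Big[\int_x^tu(y,s)\,dy\Big].\label{u}
\end{equation}
Thus $u\ge0$. For $s>0$ we claim $u(t,0)>u(t,s)$. This holds at $t=s$. At a first time of equality, the right side of Eq.~\eqref{u} would be strictly larger for $0$ than for $s$, a contradiction.

Hence $q(t,s)=R(t,s)/R(t,0)$ increases with $t$, and $q\ge1$. Consequently
\begin{equation*}
\Phi\equiv\frac f{R_0}=1-\int_0^t\!ds\!\int_0^{t'}\!\!ds'\,q(t,s)q(t',s')\,|Uf|(s,s')
\end{equation*}
decreases in each argument, strictly so when the other argument is positive.

\emph{$T$ is finite.} Suppose not. Since $|\sigma_R|\le4$, we have $R(t,s)\ge1-2(t-s)^2$. Equation \eqref{u} then bounds $u(t,0)$ below by a positive constant for $t\ge1/2$, so $R(t,0)\to0$. Because $0<f\le R_0$, $F$ tends to zero at late times. Gronwall's inequality applied to Eq.~\eqref{R} gives $R(t+\tau,t)\to g(\tau)$ for every $\tau$. This contradicts $R>0$, by Lemma 2.

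\emph{The first zero lies on the diagonal.} If $R(T,0)=0$, then $f(T,T)=\Rc[Uf](T,T)<0$, which is impossible by continuity. So $R(T,0)>0$, and $q\ge1$ shows that $R>0$ on the closed square. Therefore $f$ vanishes somewhere on its boundary. By the monotonicity of $\Phi$, it vanishes only at $(T,T)$. At that point
\begin{equation*}
\frac{d\Phi(t,t)}{dt}\le-2\int_0^Tds\,q(T,T)q(T,s)\,|Uf|(T,s)<0.
\end{equation*}
Thus $\Cc=R(t,0)^2\Phi(t,t)$ crosses zero at $T$ with negative slope.

\emph{Positive $\lambda$.} At $\lambda=p=0$ we have $R=g$ and $f=g(t)g(t')$. Insert these into $f=R_0+\Rc[Uf]$ and use Lemma 1 and Eq.~\eqref{g}. The result is
\begin{equation*}
\Cc(t_0)=a_0\lambda-\dot g(t_0)^2p^2+O(\lambda^2+p^4),
\end{equation*}
with a finite constant $a_0$. Hence there are $c_1,p_1>0$ such that $\Cc(t_0)<0$ for $0<p\le p_1$ and $0\le\lambda<c_1p^2$. For $p\in[p_1,1]$, $\Cc$ takes a negative value at $\lambda=0$. By continuity and compactness it also does so for $0\le\lambda<c_2$, with some $c_2>0$. Take $c=\min(c_1,c_2)$. $\square$

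\onecolumngrid
\newpage
\begin{center}\textbf{\large Supplementary Materials}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}

\section{The infinite-temperature propagator}

Here we prove Lemma 2. By Lemma 1, $g$ is the Fourier transform of an even probability measure $\varrho$. The Laplace transforms $\tilde g$ and $\tilde\Sigma$ of $g$ and $g^3$ obey
\begin{equation}
\tilde g(\zeta)=\frac1{\zeta+\tilde\Sigma(\zeta)}.\label{lap}
\end{equation}
Let $\nu_n$ and $\nu_n'$ be the moments of $\varrho$ and $\varrho*\varrho*\varrho$. Expanding Eq.~\eqref{lap} at large $\zeta$ shows inductively that they are finite and satisfy the known recursion \cite{Parker}
\begin{equation*}
\nu_{2n+2}=\sum_{j=0}^n\nu'_{2j}\nu_{2n-2j}.
\end{equation*}
It gives
\begin{equation}
(\nu_0',\nu'_2,\nu'_4,\nu'_6,\nu'_8)=(1,3,30,561,16536),\qquad
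(\nu_2,\nu_4,\nu_6,\nu_8,\nu_{10})=(1,4,37,640,17968).\label{mom}
\end{equation}

\subsection{Exponential decay}

We use the following Paley-Wiener theorem \cite{GLS}. If $\Sigma$ is a finite measure on $[0,\infty)$ and $\zeta+\tilde\Sigma(\zeta)\ne0$ for $\re\zeta\ge0$, then the solution of $\dot x=-\Sigma*x$, $x(0)=1$, is integrable.

On a line $\re\zeta=r>0$, the functions $\re\tilde g/\pi$ and $\re\tilde\Sigma/\pi$ are the Poisson integrals of $\varrho$ and $\varrho*\varrho*\varrho$. Equation \eqref{lap} gives $\re\tilde g\,\re\tilde\Sigma\le1$. By the Parseval and Cauchy-Schwarz relations,
\begin{equation}
\pi\int_0^\infty e^{-2rt}g^4dt=\int\re\tilde g\,\re\tilde\Sigma\,d\omega\le\int\big(\re\tilde g\,\re\tilde\Sigma\big)^{1/2}d\omega\le\pi .
\end{equation}
So $g\in L^4$, and the twofold and threefold convolutions of $\varrho$ have densities $\varrho_2$ and $\varrho_3$. The boundary values of $\tilde\Sigma$ are finite almost everywhere. Hence the absolutely continuous part of $\varrho$ has density $\varrho_3/|i\omega+\tilde\Sigma|^2$, which is even and not identically zero. It follows that $\varrho_2\ge c_0>0$ on some interval $[-2\delta,2\delta]$, and so
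\begin{equation}
\varrho_3(\omega)\ge c_0\,\varrho\big([\omega-2\delta,\omega+2\delta]\big).\label{spread}
\end{equation}

Divide the real line into intervals of length $\delta$, with masses $n_j$. In a neighborhood of interval $j$, Eq.~\eqref{spread} gives $\re\tilde\Sigma\ge c_0n_j$ for small $r$, and hence $\re\tilde g\le1/(c_0n_j)$. So $\varrho$ has a density, and
\begin{equation*}
\int\varrho^{3/2}d\omega\le C\sum_jn_j^{1/2}.
\end{equation*}
The sum converges because $\sum_jj^2n_j<\infty$. The Hausdorff-Young inequality now gives $g\in L^3$, so $\tilde\Sigma$ is continuous up to the imaginary axis.

If $\varrho_3(\omega)>0$, then $\varrho>0$ near $\omega$, and Eq.~\eqref{spread} gives $\varrho_3>0$ within distance $\delta$ of $\omega$. Thus $\varrho_3$ and $\varrho$ are positive everywhere. The Paley-Wiener theorem applies and gives $g\in L^1$. Then $\dot g\in L^1$, and $g\to0$.

Split $g^3=\Sigma_<+\Sigma_>$ at a large time $L$, and let $g_L$ solve the linear equation with kernel $\Sigma_<$. Then
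\begin{equation*}
g=g_L-g_L*\Sigma_>*g,
\end{equation*}
and $\|g_L\|_1\le2\|g\|_1$ for large $L$. Put $N_0=3\|g\|_1$, and choose $L$ so large that also $4N_0^2\sup_{t>L}g^2<1$. The kernel $\Sigma_<$ has compact support, so $g_L$ decays exponentially. Hence $\|e^{rt}g_L\|_1\le N_0$ for some $r>0$. The function $N(T)=\int_0^Te^{rt}|g|\,dt$ obeys
\begin{equation*}
N\le N_0+N_0N^2\sup_{t>L}g^2 ,
\end{equation*}
so it never reaches $2N_0$. Thus $e^{rt}g$ and $e^{rt}\dot g$ are integrable, and $g=O(e^{-rt})$.

Let $\gamma\in(0,\infty]$ be the supremum of such rates $r$. If $\gamma$ is finite, $\tilde\Sigma$ is analytic and bounded for $\re\zeta\ge-2\gamma$. Then $\tilde g$ has a pole on $\re\zeta=-\gamma$, since otherwise the Paley-Wiener theorem, with $\zeta$ shifted, would give faster decay.

\subsection{Change of sign}

As in the oscillation theory of delay equations \cite{GL}, we show that positivity would require a real pole, and that there is none. Put $u=t^2/2$. The Taylor polynomial of degree ten bounds the cosine from below, so Eq.~\eqref{mom} gives
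\begin{equation*}
g\ge1-u+\tfrac23u^2-\tfrac{37}{90}u^3+\tfrac{16}{63}u^4-\tfrac{2246}{14175}u^5 .
\end{equation*}
Subtracting the quartic upper bound for $e^{-u}$, we obtain
\begin{equation}
g-e^{-u}\ge u^2\Big[\tfrac16-\tfrac{11}{45}u+\tfrac{107}{504}u^2-\tfrac{2246}{14175}u^3\Big].
\end{equation}
The bracket is decreasing, since its derivative has negative discriminant. It exceeds $0.005$ at $u=8/9$. Hence $g\ge e^{-t^2/2}$ for $0\le t\le4/3$.

Suppose that $g\ge0$ everywhere, and let $0<y<\gamma$. Put $t=2/3+x$ and use $\cosh\ge1$ and $e^{2y/3}\ge2ey/3$. Then
\begin{equation}
\tilde\Sigma(-y)\ge\int_0^{4/3}e^{yt-3t^2/2}dt\ge e^{2(y-1)/3}\int_{-2/3}^{2/3}e^{-3x^2/2}dx\ge\frac89e^{1/3}\Big(1-\frac29+\frac2{45}-\frac4{567}\Big)y>1.01\,y .
\end{equation}
Therefore $|\tilde g(-y+i\omega)|\le\tilde g(-y)<100/y$. This excludes a pole on $\re\zeta=-\gamma$, so $\gamma=\infty$. But then $\tilde g(-y)\to0$ as $y\to\infty$, although it is positive and increasing in $y$. This contradiction proves Lemma 2. $\square$

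\section{The ladder operator}

Write $T=(t+t')/2$ and $\tau=t-t'$. For functions on $\mathbb R^2$ define
\begin{equation}
(KW)(t,t')=\int_{-\infty}^tds\int_{-\infty}^{t'}ds'\,g(t-s)\,g(t'-s')\,g(s-s')^2\,W(s,s').
\end{equation}

\textit{Lemma 3. For $0<\lambda\le1$ there are a rate $z_\lambda\in[0,2\gamma)$ and a function $\phi_\lambda(\tau)$, with $z_1=0$ and $\phi_1=g$, that have the following property. Let $|E|\le e^{-r(|t|+|t'|)}$ with $2r>z_\lambda$, and let $E$ vanish for $\max(t,t')<0$. Then the causal solution of $W=E+\lambda KW$ satisfies}
\begin{equation}
W=c_E\,e^{-z_\lambda T}\phi_\lambda(\tau)+O\big(e^{-(z_\lambda+\kappa)T}\big),\label{asym}
\end{equation}
\textit{where $\kappa>0$ and the implied constant depend only on $\lambda$ and $r$.}

\textit{Proof.} Set $Y=g(\tau)W$ and apply the transform $\int dT\,e^{zT}$. On $L^2(d\tau)$ the equation becomes
\begin{equation*}
\hat Y=g\hat E+\lambda B_z\hat Y,\qquad B_z=g\,\tilde g_+\tilde g_-\,g .
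\end{equation*}
Here $g$ is multiplication by $g(\tau)$, and $\tilde g_\pm$ is the Fourier multiplier $\tilde g(-z/2\pm i\omega)$. The operator $B_z$ is Hilbert-Schmidt and analytic for $\re z<2\gamma$. Its norm tends to zero as $\re z\to-\infty$, and as $|\operatorname{Im}z|\to\infty$ in vertical strips.

\emph{Real $z=x$.} Let $d(\omega)=|\tilde g(-x/2+i\omega)|$, which is even and positive. The operator $B_x=gd^2g$ has the same nonzero spectrum as the strictly positive kernel $d(\omega)\varrho_2(\omega-\omega')d(\omega')$. By the Perron-Frobenius (Jentzsch) theorem, $k(x)=\|B_x\|$ is a simple eigenvalue, and it is the only one for which this kernel has a nonnegative eigenfunction. For the corresponding eigenvector $Y_x$ of $B_x$, the function $gY_x$ has a positive Fourier transform. At $x=0$ the identity $\varrho=d^2\,(\varrho_2*\varrho)$ shows that $k(0)=1$ and $Y_0=g^2$.

\emph{Complex $z=x+iy$.} Now $|\tilde g_\pm|=d(\omega\mp y/2)$. A frequency shift is conjugation by $e^{\pm iy\tau/2}$, which commutes with $g$. So $g\tilde g_+$ and $\tilde g_-g$ both have norm $k(x)^{1/2}$, and $\|B_z\|\le k(x)$.

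Suppose that $B_z$ has an eigenvalue of modulus $k(x)$. Its eigenvector is then also an eigenvector of $B_z^*$, so it is a top eigenvector of both $g|\tilde g_-|^2g$ and $g|\tilde g_+|^2g$. These top eigenvectors are $e^{\pm iy\tau/2}Y_x$, and they are proportional only if $y=0$.

\emph{The pole.} By the three-lines theorem, $\ln k$ is convex. It tends to $-\infty$ as $x\to-\infty$, so $k'>0$ everywhere. Also $k\to\infty$ as $x\to2\gamma$. For $\gamma=\infty$ this follows from convexity. Otherwise $\langle g,B_xg\rangle\propto\int d^2\varrho_2^2\,d\omega$ diverges because of the pole of $\tilde g$.

Define $z_\lambda$ by $\lambda k(z_\lambda)=1$. By the analytic Fredholm theorem and the decay of $\|B_z\|$, there is a $\kappa>0$ such that the only singularity of $(1-\lambda B_z)^{-1}$ in $\re z\le z_\lambda+\kappa$ is a simple pole at $z_\lambda$. We take $z_\lambda+\kappa<2\min(r,\gamma)$.

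The causal solution is the Neumann series, whose transform converges for $-2r<\re z<z_\lambda$. Shifting the contour and using Plancherel's theorem gives
\begin{equation*}
Y=c_Ee^{-z_\lambda T}Y_{z_\lambda}+Y',\qquad\|e^{(z_\lambda+\kappa)T}Y'\|_{L^2(\mathbb R^2)}\le C,
\end{equation*}
where $c_E$ is a positive multiple of $\langle Y_{z_\lambda},g\hat E(z_\lambda)\rangle$. Insert this into $W=E+\lambda KW$, and bound the contribution of $Y'$ by the Cauchy-Schwarz inequality. This gives Eq.~\eqref{asym}, with $\phi_\lambda=\lambda d^2gY_{z_\lambda}$. $\square$

\textit{Proof of Theorem 2.} At $p=0$, $f$ is the causal solution with $E=g(t)g(t')$ for $t,t'\ge0$ and $E=0$ elsewhere. The Fourier transform of $\hat E(z_\lambda)$ is $d^2>0$, so $c_E>0$. Likewise $\phi_\lambda(0)>0$. The monotonicity and the limits of $z_\lambda$ follow from those of $k$. For $\lambda<0$ use $|\Cc|\le\sum_n|\lambda|^n\pi_n$. $\square$

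\textit{Corollary. A bounded solution of $W=KW$ on $t,t'\le0$ with $W(0,0)=0$ vanishes identically.}

\textit{Proof.} On $\max(t,t')\ge-L$, treat the contribution to $KW$ from $\max(s,s')<-L$ as a source. By the decay of $g$, this source is bounded by $Ce^{-r(|t+L|+|t'+L|)}$, with $C$ and $r>0$ independent of $L$. Lemma 3 with $\lambda=1$ gives $W=c_Lg(\tau)+O(e^{-\kappa(T+L)})$. Evaluating at the origin gives $c_L=O(e^{-\kappa L})$. Now let $L\to\infty$. $\square$

\section{Relaxation near the isotropic point}

Here we prove Theorem 3. Constants depend only on $p$, and Lemma 1 gives $|m|\le p$. Define
\begin{equation*}
g_\mu(\tau)=g\big(\sqrt{1-\mu^2}\,\tau\big),\qquad\Sigma_\mu=(1-\mu^2)g_\mu^3,
\end{equation*}
so that $\dot g_\mu=-\Sigma_\mu*g_\mu$. By Lemma 2 there are $\alpha>0$ and $C_0\ge1$ with $|g_\mu|+|\partial_\mu g_\mu|\le C_0e^{-3\alpha|\tau|}$ for $|\mu|\le p$. We claim that, for small $\epsilon$ and all $t\ge t'\ge0$,
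\begin{equation}
|R(t,t')|<2C_0e^{-2\alpha\tau},\qquad|F(t,t')-m(t)R(t,t')|<\sqrt\epsilon\,e^{-\alpha\tau}.\label{boot}
\end{equation}
Both bounds hold for small $t$. Suppose that one of them first becomes an equality at $t=t_1$. Up to that time $|F|\le Ce^{-\alpha|\tau|}$, and Eq.~\eqref{rate} gives $|\dot m|\le C\epsilon$.

\subsection{The retarded function}

Let $D(t,t')=R(t,t')-g_{m(t')}(\tau)$, and let $D_*(\ell)$ be the supremum of $e^{2\alpha\ell}|D(s+\ell,s)|$ over $s+\ell\le t_1$. Subtracting the equations for $R$ and $g_{m(t')}$ gives
\begin{equation}
D(t,t')=-\int_{t'}^tdx\int_{t'}^xds\,R(t,x)\big[\sigma_R(x,s)-\Sigma_{m(t')}(x-s)\big]g_{m(t')}(s-t').
\end{equation}
Put $\ell=x-s$. We have $\sigma_R=R^3-RF^2+\epsilon RF^2$ and $F(x,s)=m(s)R(x,s)+O(\sqrt\epsilon\,e^{-\alpha\ell})$. The bracket is therefore at most
\begin{equation*}
Ce^{-4\alpha\ell}\big[\sqrt\epsilon+D_*(\ell)+\epsilon(s-t')\big].
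\end{equation*}
The last term comes from replacing $m(s)$ by $m(t')$, and it is absorbed by the decay of $g_{m(t')}$. Hence
\begin{equation*}
D_*(\tau)\le C\int_0^\tau e^{-2\alpha\ell}\big[\sqrt\epsilon+D_*(\ell)\big]d\ell .
\end{equation*}
Gronwall's inequality gives
\begin{equation}
|R(t,t')-g_{m(t')}(\tau)|\le C\sqrt\epsilon\,e^{-2\alpha\tau}.\label{Rclose}
\end{equation}
So for small $\epsilon$ the first bound in Eq.~\eqref{boot} remains strict at $t_1$.

\subsection{The Keldysh function}

Suppose that the second bound becomes an equality along a sequence $\epsilon\to0$. Put $m_1=m(t_1)$ and $W=(F-m_1R)/\sqrt\epsilon$. Equations \eqref{F} and \eqref{sum} give the exact relation
\begin{equation}
W=\frac{p-m_1}{\sqrt\epsilon}\,R_0+\Rc\Big[(R^2-F^2)W-\sqrt\epsilon\,RF(R+m_1F)\Big].\label{W}
\end{equation}
Since $|\dot m|\le C\epsilon$, we have $|p-m_1|\le C\epsilon t_1$ and, on $[0,t_1]^2$,
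\begin{equation}
|W(s,s')|\le\big[1+C\sqrt\epsilon\,(t_1-s)\big]e^{-\alpha|s-s'|},\qquad|W(s,s)|\le C\sqrt\epsilon\,(t_1-s).\label{Wb}
\end{equation}
The bracket in Eq.~\eqref{W} is thus at most $C(1+t_1-s)e^{-3\alpha|s-s'|}$. Using $t_1-t'\le(t_1-s)+|s-s'|$ for $s'\le t'$, we obtain
\begin{equation*}
|W(t_1,t')|\le Ce^{-3\alpha(t_1-t')/2}.
\end{equation*}
The equality $|W(t_1,t')|=e^{-\alpha(t_1-t')}$ must therefore occur at a lag $t_1-t'$ that is bounded independently of $\epsilon$.

If $t_1$ stayed bounded along a subsequence, Eq.~\eqref{W} and Gronwall's inequality would give $W=O(\sqrt\epsilon)$, a contradiction. So $t_1\to\infty$. Shift the time origin to $t_1$. Equation \eqref{R} gives $|\partial_tR|\le Ce^{-2\alpha\tau}$, so Eq.~\eqref{W} makes $W$ locally equicontinuous. Along a subsequence, $m_1\to m_*$ and $W\to W_*$ locally uniformly on $t,t'\le0$.

The limit $W_*$ is not zero, by the equality at bounded lag. It is bounded and vanishes on the diagonal, by Eq.~\eqref{Wb}. By Eqs.~\eqref{boot} and \eqref{Rclose}, $R\to g_{m_*}$ and $R^2-F^2\to(1-m_*^2)g_{m_*}^2$. The two source terms in Eq.~\eqref{W} tend to zero. After rescaling time by $\sqrt{1-m_*^2}$, dominated convergence gives $W_*=KW_*$. This contradicts the Corollary. Hence Eqs.~\eqref{boot} and \eqref{Rclose} hold for all times.

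\subsection{The magnetization}

By Eqs.~\eqref{boot} and \eqref{Rclose}, the integrand in Eq.~\eqref{rate} equals
\begin{equation*}
m(1+m^2)\,g_m(t-s)^4+O\big(\sqrt\epsilon\,e^{-\alpha(t-s)}\big),\qquad m=m(t).
\end{equation*}
Integrating over $s$ gives Eq.~\eqref{k1}. Since $\psi'\ge1$, the error $e(t)=|m(t)-\mu(\epsilon t)|$ obeys
\begin{equation*}
\dot e\le-2I\epsilon\,e+C\epsilon\big(\sqrt\epsilon+\exp(-\alpha t)\big),
\end{equation*}
which gives Eq.~\eqref{k2}.

Finally, $\lambda>p^2$ for small $\epsilon$, so Eq.~\eqref{sandwich} applies and $m>0$. From $|V|\le2$ and Eq.~\eqref{boot}, induction gives $|R_n(t,t')|\le C_1^{n+1}e^{-\alpha(t+t')}$ with some $C_1\ge2$. Split the upper bound in Eq.~\eqref{sandwich} at $n_*=\lfloor\alpha t/\ln C_1\rfloor$. Then
\begin{equation}
\Cc(t)\le\sum_{n<n_*}C_1^{n+1}e^{-2\alpha t}+\lambda^{n_*}\le2e^{-\alpha t}+\lambda^{-1}e^{-\epsilon\alpha t/\ln C_1},
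\end{equation}
which gives Eq.~\eqref{k3}. $\square$

\end{document}
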